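\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MAIS}{\mathrm{MAIS}}
\newcommand{\MES}{\mathrm{MES}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Descend}{\mathsf{Descend}}

\begin{document}

\title{{\bf Approximating Index Coding by Maximal Cliques}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In index coding, a single broadcast has to serve several receivers, each of which wants one symbol of a message and already holds some others, as specified by a digraph. Chawin and Haviv (2024) showed that the optimal broadcast rate of an $n$-vertex digraph can be efficiently approximated to within a factor of $O(n/\log n)$. They did so by constructing a clique cover that exceeds the largest acyclic set of vertices by at most this factor, through an algorithmic bound on directed Ramsey numbers.

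We give a short proof that does not pass through Ramsey numbers. It rests on one observation, proved by a single induction: if no acyclic set has more than $k$ vertices, then $k$ greedily chosen cliques suffice to cover $\log_2(n+1)$ vertices. The resulting algorithm takes $O(n^2)$ time and attains the factor $(1+o(1)) \cdot n/\log_2 n$. A variant attains the same factor, in polynomial time, for $n$ symbols and arbitrarily many receivers. In that setting it improves on the factor $O(n \cdot \log\log n/\log n)$ of Blasiak, Kleinberg, and Lubetzky (IEEE Trans. Inform. Theory,~2013).
\end{abstract}

\section{Introduction}

Index coding, a problem posed by Birk and Kol~\cite{BirkKol98}, asks how much a broadcast can be shortened when its receivers already know part of the data. An instance is a loopless digraph $G$ on $[n]$. A sender has a message $x \in \Sigma^n$, and receiver $i$ wants $x_i$ and knows $x_j$ for every edge $(i,j)$ of $G$. An \emph{index code} is an encoding of $x$ from which each receiver, using what it knows, can recover what it wants. If $\beta_t(G)$ is the least number of bits in such an encoding when $|\Sigma|=2^t$, then the \emph{index coding rate} is $\beta(G)=\lim_{t\to\infty}\beta_t(G)/t$.

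Two combinatorial quantities enclose this rate. Call a set of vertices a \emph{clique} if all ordered pairs of its distinct vertices are edges, and \emph{acyclic} if it spans no directed cycle. Write $\CC(G)$ for the least number of cliques that cover the vertices of $G$, and $\MAIS(G)$ for the largest size of an acyclic set. Broadcasting one xor per clique serves all receivers, whereas the symbols of an acyclic set cannot be compressed, so that (see~\cite{BBJK06,BlasiakKL13})
\begin{equation}\label{eq:sandwich}
\MAIS(G) \leq \beta(G) \leq \beta_1(G) \leq \CC(G).
\end{equation}

Sending the whole message is within a factor of $n$ of optimal. Blasiak, Kleinberg, and Lubetzky~\cite{BlasiakKL13} achieved the factor $O(n \cdot \frac{\log\log n}{\log n})$ in polynomial time, using fractional clique covers. Chawin and Haviv~\cite{ChawinH24} then reached $O(\frac{n}{\log n})$ with ordinary clique covers, which is the best order obtainable by comparing the two ends of~\eqref{eq:sandwich}.

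\subsection{Our Contribution}

The purpose of this paper is to give a simpler proof of the theorem of Chawin and Haviv. Throughout, $\log$ denotes the base $2$ logarithm, and digraphs are given by their adjacency matrices.

\subsubsection{Clique covers vs. Acyclic sets}

The following is~\cite[Theorem~1.4]{ChawinH24}, with an explicit leading constant and running time.

\begin{theorem}\label{thm:main}
Every digraph $G$ on $n$ vertices has a clique cover of size at most $(1+o(1)) \cdot \frac{n}{\log n} \cdot \MAIS(G)$, and such a cover can be computed deterministically in time $O(n^2)$.
\end{theorem}
\noindent
The bound is tight up to a factor of $2+o(1)$. Indeed, tournaments have $\CC(G)=n$, and by Erd\H{o}s and Moser~\cite{ErdosMoser64} some of them have $\MAIS(G) \leq 2\log n+1$.

The proof in~\cite{ChawinH24} looks for one large clique at a time. It runs a recursion with three branches that returns a clique and an acyclic set. It then solves a recurrence in two parameters to obtain the Ramsey bound $Q(s,t)=\binom{s+t-2}{s-1} \cdot 2^{t-1}$, and estimates the minimum of $s \cdot t$ subject to $Q(s+1,t+1)>n$. Finally, a general reduction for hereditary families turns these minima into a bound on the cover.

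We use none of these four steps. Instead, we take \emph{any} maximal clique, however small, and move to one set of vertices on which $\MAIS$ has dropped. A clique of size $c$ costs a factor of about $2c \leq 2^c$ in the number of vertices. Hence, by the time no vertices are left, the cliques met along the way contain $\log n$ vertices in total. There are at most $\MAIS(G)$ of them, and we keep them all.

\subsubsection{Consequences for Index Coding}

By~\eqref{eq:sandwich}, Theorem~\ref{thm:main} immediately gives the approximation result~\cite[Theorem~1.7]{ChawinH24}. The same holds with $\beta$ replaced by any quantity lying between $\MAIS$ and $\CC$.

\begin{corollary}\label{cor:IC}
For a digraph $G$ on $n$ vertices, one can compute in time $O(n^2)$ a clique cover whose index code has length at most $(1+o(1)) \cdot \frac{n}{\log n} \cdot \beta(G)$.
\end{corollary}

In the generalized index coding problem, $n$ symbols are requested by $m \geq n$ receivers. Here the factor is $O(n \cdot \frac{\log\log n}{\log n})$ in~\cite{BlasiakKL13} and $O(\frac{m}{\log n})$ in~\cite{ChawinH24}. Our way of counting removes both the $\log\log n$ term and the dependence on $m$, provided that linear codes other than clique covers are allowed. We are not aware of an earlier proof of this bound.

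\begin{theorem}\label{thm:gen}
For a generalized instance $H$ with $n$ symbols and any number of receivers, one can compute in polynomial time a linear index code of rate at most $(1+o(1)) \cdot \frac{n}{\log n} \cdot \beta(H)$.
\end{theorem}

\subsection{Related Work}

On tournaments, where cliques are single vertices, our induction is the halving argument of Stearns~\cite{Stearns59}. Arbabjolfaei and Kim~\cite{ArbabjolfaeiK16} used that argument to obtain the factor $O(\frac{n}{\log n})$ for digraphs with no pair of opposite edges. Nor do we claim that splitting a digraph along a clique is new. Iterating that step, with every clique size replaced by the clique number, gives exactly the bound of Erd\H{o}s and Rado~\cite{ErdosRado67} on independent sets versus transitive tournaments, in complementary form. The simplification comes from inducting on the total number of covered vertices, so that no such bound has to be derived or inverted.

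Building a cover by repeated deletion is standard in approximate coloring~\cite{Johnson74,BoppanaH92}, and is also done in~\cite{ChawinH24}. The proof of Theorem~\ref{thm:gen} takes from~\cite{BlasiakKL13} the expanding sequences and the idea of passing to the symbols unknown to a poorly informed receiver. It takes from~\cite{BirkKol98} the use of Reed--Solomon codes.

\subsection{Outline}
Section~\ref{sec:general} contains the entire proof of Theorem~\ref{thm:main}, and Section~\ref{sec:gen} proves Theorem~\ref{thm:gen}. For completeness, we also prove two statements from~\cite{ChawinH24} on which our results do not depend: the reduction for hereditary families in Section~\ref{sec:hereditary}, and the factor $O(\frac{n}{\log^2 n})$ for undirected graphs, due to~\cite{BoppanaH92}, in Appendix~\ref{app:graphs}. We do not revisit the separate, elementary treatment of quasi-line graphs in~\cite{ChawinH24}.

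\section{Clique Covering of Digraphs}

\subsection{General digraphs}\label{sec:general}

We write $G[W]$ for the sub-digraph of $G$ induced by $W$. The digraph with no vertices has $\MAIS$ equal to $0$.

\begin{lemma}\label{lemma:descend}
In a digraph $G=(V,E)$ on $n$ vertices, one can efficiently find at most $\MAIS(G)$ disjoint cliques that together contain at least $\log(n+1)$ vertices.
\end{lemma}

\begin{proof}
The procedure $\Descend(G)$ returns no cliques if $n=0$, and otherwise does the following.
\begin{enumerate}
\item\label{step:C} Greedily construct a clique $C$ that is maximal under inclusion, and put $c=|C| \geq 1$.
\item\label{step:W} Let $W$ be a largest one of the $2c$ sets
\[ \{v \in V \setminus C \mid (u,v) \notin E\} \quad\mbox{and}\quad \{v \in V \setminus C \mid (v,u) \notin E\}, \qquad u \in C. \]
\item Return $C$ together with the cliques returned by $\Descend(G[W])$.
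\end{enumerate}
We verify both bounds by induction on $n$.

The vertex $u \in C$ that defines $W$ has no edge into $W$ or no edge from $W$, so adding it to an acyclic subset of $W$ creates no cycle. The number of returned cliques is therefore at most $1+\MAIS(G[W]) \leq \MAIS(G)$.

Since $C$ is maximal, every vertex outside $C$ lies in one of the $2c$ sets. Thus $n \leq c+2c \cdot |W|$, and
\[ n+1 \leq 2c \cdot (|W|+1) \leq 2^c \cdot (|W|+1). \]
The number of covered vertices is therefore at least $c+\log(|W|+1) \geq \log(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\Descend$, delete the covered vertices, and repeat until none remain. Deleting vertices cannot increase $\MAIS$, so each round contributes at most $\MAIS(G)$ cliques.

Fix any $\ell>1$. A round that starts with at least $\ell$ vertices deletes at least $\log \ell$ of them, and any later round deletes at least one. Hence there are at most $\frac{n}{\log \ell}+\ell$ rounds. For $\ell=n/\log^2 n$, this is $(1+o(1)) \cdot \frac{n}{\log n}$.

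With vertex sets stored as lists, Steps~\ref{step:C} and~\ref{step:W} take time $O(|C| \cdot n)$, as they examine only pairs that meet $C$. The cliques constructed over all rounds partition the vertices, so the total time is $O(n^2)$.
\end{proof}

\subsection{Hereditary families}\label{sec:hereditary}

The reduction bypassed above takes a Ramsey bound as a hypothesis, and it remains useful for restricted families. The proof below is the argument of~\cite{ChawinH24}, condensed into one induction. Here $\N$ denotes the positive integers.

\begin{theorem}[{\cite[Theorem~1.3]{ChawinH24}}]\label{thm:hereditary}
Let $\calG$ be a digraph family closed under vertex deletion, let $Q:\N\times\N\to\N$, and put $f(i)=\min\{s \cdot t \mid s,t \in \N,~Q(s+1,t+1)>i\}$. Assume that each $G \in \calG$ has a clique $C$ and an acyclic set $I$ such that $|C| \geq s$ or $|I| \geq t$ whenever $G$ has at least $Q(s,t)$ vertices. Then each $G \in \calG$ on $n$ vertices has a clique cover of size at most
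\[ \sum_{i=1}^{n} \frac{\MAIS(G)}{f(i)}. \]
If $C$ and $I$ are computable in polynomial time, then so is the cover.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. Otherwise, take $C$ and $I$ as assumed, replacing an empty set by a single vertex. Then $Q(|C|+1,|I|+1)>n$, so $f(i) \leq |C| \cdot |I| \leq |C| \cdot \MAIS(G)$ for all $i \leq n$. The last $|C|$ terms of the sum thus add up to at least $1$, which pays for $C$. By induction, the other terms pay for the cover of $G-C$ obtained recursively.
\end{proof}

\section{Generalized Index Coding}\label{sec:gen}

A generalized instance $H$ has $n$ symbols and $m$ receivers. Receiver $j$ wants the symbol with index $r(j) \in [n]$ and knows those with indices in $N(j) \subseteq [n] \setminus \{r(j)\}$, and every symbol is wanted by some receiver. Index codes and the rate $\beta(H)$ are defined as before. We recall a lower bound and an upper bound on this rate.

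A sequence of receivers $j_1,\ldots,j_k$ is \emph{expanding} if $r(j_b) \notin N(j_a) \cup \{r(j_a)\}$ whenever $a<b$. Let $\MES(H)$ be the largest length of such a sequence. Once the symbols not wanted by these $k$ receivers are fixed, the broadcast determines $x_{r(j_1)},\ldots,x_{r(j_k)}$ one after the other. Hence $\beta(H) \geq \MES(H)$, as shown in~\cite[Lemma~III.1]{BlasiakKL13}.

For a nonempty set $U \subseteq [n]$, put
\[ d(U)=\max\{\,|U \setminus N(j)| \mid j \in [m],~r(j) \in U\}, \]
so that $1 \leq d(U) \leq |U|$. Let the alphabet be a field of size $2^t \geq n$, with distinct elements $a_1,\ldots,a_n$. Following~\cite{BirkKol98}, broadcast the $d(U)$ sums $\sum_{i \in U} a_i^{e} x_i$ for $0 \leq e<d(U)$. A receiver $j$ with $r(j) \in U$ subtracts the terms it knows and solves a Vandermonde system in at most $d(U)$ unknowns. Consequently, every partition of $[n]$ yields a linear index code whose rate is the sum of $d(U)$ over its parts.

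The next lemma plays the role of Lemma~\ref{lemma:descend}, with the ratio $|U|/d(U)$ in place of the size of a clique.

\begin{lemma}\label{lemma:gen}
Given $H$ and a nonempty set $S \subseteq [n]$, one can find in polynomial time a nonempty set $U \subseteq S$ with $\frac{|U|}{d(U)} \geq \frac{\log(|S|+1)}{\MES(H)}$.
\end{lemma}

\begin{proof}
Start with $U_1=S$. While $U_i$ is nonempty, choose a receiver $j_i$ attaining the maximum in $d(U_i)$, and set $U_{i+1}=U_i \setminus (N(j_i) \cup \{r(j_i)\})$. Note that $|U_{i+1}|+1=d(U_i)$. The process ends with $U_{k+1}=\emptyset$ for some $k \geq 1$. The sequence $j_1,\ldots,j_k$ is expanding, so $k \leq \MES(H)$.

Put $c_i=|U_i|/d(U_i)$. Since $c_i \geq 1$, we have
\[ \frac{|U_i|+1}{|U_{i+1}|+1} \leq c_i+1 \leq 2^{c_i}. \]
Multiplying over $i \in [k]$ gives $\log(|S|+1) \leq c_1+\cdots+c_k$, so a set $U_i$ with the largest $c_i$ is as required.
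\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We may assume that $n$ is large. Put $\ell=\lceil n/\log^2 n \rceil$ and $S=[n]$. While $|S| \geq \ell$, take the set $U$ of Lemma~\ref{lemma:gen} as a part and remove it from $S$. Each such part satisfies $d(U) \leq \frac{|U|}{\log \ell} \cdot \MES(H)$. Split what remains into singletons. The code of this partition has rate at most
\[ \frac{n}{\log \ell} \cdot \MES(H)+\ell \leq (1+o(1)) \cdot \frac{n}{\log n} \cdot \beta(H). \qedhere \]
\end{proof}

\begin{remark}
The bound of~\cite[Theorem~4.1]{ChawinH24} for codes made of xors over cliques follows directly from Theorem~\ref{thm:main}. Form the digraph on the receivers in which $(j,j')$, for $j \neq j'$, is an edge when $r(j') \in N(j) \cup \{r(j)\}$. A clique is served by the xor of the distinct symbols its members want, and an acyclic set, ordered so that all edges point backwards, is an expanding sequence. This gives a code of length $O(\frac{m}{\log m}) \cdot \MES(H)$.
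\end{remark}

\appendix

\section{Clique Covering of Graphs}\label{app:graphs}

An undirected graph is treated as a digraph with both orientations of each edge, so $\MAIS(G)$ becomes the independence number $\alpha(G)$. The factor $O(\frac{n}{\log^2 n})$ for the index coding rate of graphs is deduced in~\cite{ChawinH24} from~\eqref{eq:sandwich} and the following theorem. It too can be proved without a branching recursion or binomial estimates, by the well-known biased form of the Erd\H{o}s--Szekeres argument~\cite{ErdosS35} (see, e.g.,~\cite{GNNW24}).

\begin{theorem}[\cite{BoppanaH92}]
For a graph $G$ on $n$ vertices, a clique cover of size $O(\frac{n}{\log^2 n}) \cdot \alpha(G)$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $n \geq 2$ and $L=\lfloor \ln(n+1) \rfloor$. We first find a clique of size at least $L^2/(4\alpha(G))$.

Fix $\lambda>0$, let $U$ be the vertex set, and let $C=I=\emptyset$. While $U$ is nonempty, pick $u \in U$ and split $U \setminus \{u\}$ into the set $A$ of its neighbors and the set $B$ of its non-neighbors, so that $|U|+1=(|A|+1)+(|B|+1)$.
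\begin{itemize}
\item If $|A|+1 \leq \lambda^2 \cdot (|B|+1)$, add $u$ to $I$ and replace $U$ by $B$. This divides $|U|+1$ by at most $1+\lambda^2$.
\item Otherwise, add $u$ to $C$ and replace $U$ by $A$. This divides $|U|+1$ by at most $1+\lambda^{-2}$.
\end{itemize}
At the end, $C$ is a clique and $I$ is independent. Since $1+y^2 \leq e^y$ for all $y \geq 0$, we get
\[ L \leq \ln(n+1) \leq \lambda \cdot \alpha(G)+|C|/\lambda. \]
Try $\lambda=L/(2a)$ for every $a \in [n]$, and keep the largest clique found. The choice $a=\alpha(G)$ gives $|C| \geq L^2/(4\alpha(G))$.

Now apply this to the remaining graph and delete the clique found, for as long as at least $\sqrt{n}$ vertices remain. Each deleted clique has size $\Omega(\log^2 n)/\alpha(G)$. Covering the rest by singletons gives $O(\frac{n}{\log^2 n}) \cdot \alpha(G)+\sqrt{n}$ cliques in total, as required.
\end{proof}

\end{document}
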